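\documentclass{amsart}

\usepackage[left=3.18cm,right=3.18cm,top=2.54cm,bottom=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\St}{\mathrm{Stab}^{\mathrm{tilt}}}
\newcommand{\Sg}{\mathrm{Stab}^{\mathrm{geo}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\cA}{\mathcal{A}}
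\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{The double-tilt chamber of threefolds and local threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the stability conditions of double-tilt type on every polarized threefold and on the total spaces of negative vector bundles over it. They are described by two Le Potier functions, and they form an open set homeomorphic to $\R^{8}$. The chamber of the total space embeds in the chamber of the base. For the canonical bundle of every Fano threefold, this embedding is not surjective and its inverse cannot be continued. Thus the natural identification of the geometric stability conditions on $\PP^{2}$ and local $\PP^{2}$ has no analogue for $\PP^{3}$.
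\end{abstract}

\maketitle

\section{Introduction}

This paper determines how far the double-tilt construction of stability conditions extends, both on a threefold and on a negative vector bundle over it. We then compare the two answers.

\subsection{Background and History}

A stability condition is \emph{geometric} if the skyscraper sheaves are all stable, with a common phase. On a surface these arise from a single tilt of coherent sheaves \cite{Bri08}. They are parametrized by the region above the Le Potier function \cite{FLZ22,Del}, and they form a contractible set \cite{Rek}. For $\PP^{2}$ and for local $\PP^{2}$ one obtains the same region \cite{Li17,BM11}.

On a threefold, Bayer, Macr\`i and Toda proposed to tilt twice \cite{BMT14}. Their conjectural inequality for $\ch_{3}$ gives an open set of stability conditions \cite{BMS16}. It holds on $\PP^{3}$ and on the other Fano threefolds of Picard rank one \cite{Mac14,Li19}, but not in general \cite{Sch17}. Wu and Zhang studied the global structure of the space for $\PP^{3}$ \cite{WZ24}. Mao carried the construction over to local $\PP^{3}$ and found points on the boundary of the geometric locus \cite{Mao25}. He asked whether the geometric loci of a variety and of the total space of a vector bundle over it are homeomorphic, as they are for $\PP^{2}$ and its canonical bundle.

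Existence is now known on all smooth projective varieties \cite{Li26} and on many total spaces, including canonical bundles of Fano varieties \cite{LLL26}. Cheng and Feyzbakhsh showed that Li's stability conditions on threefolds are double tilts at large volume \cite{CF26}. A corrected inequality for $\ch_{3}$ was proved by Li, Liu, Perry and Zhao \cite{LLPZ26}; see also \cite{OAI26}. These results give sufficient conditions for the construction to work. Our aim is a necessary and sufficient condition, and a description of the whole resulting chamber.

\subsection{The double-tilt chamber}

Let $Y$ be a smooth projective threefold with an ample divisor $H$. Let $\pi\colon X=\mathrm{Tot}(V)\to Y$ be a vector bundle with zero section $i$. We work in the category $D^{b}_{0}(X)$ of complexes supported on the zero section.

\begin{assum}\label{assum}
The bundle $V^{\vee}$ is the cokernel of a morphism between finite direct sums of line bundles whose numerical classes lie in $\Q_{\ge0}H$.
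\end{assum}

This holds for $V=0$, so $X=Y$ is allowed throughout. It also holds for $V=\omega_{Y}$ when $H=-K_{Y}$, for $V=\Omega_{\PP^{3}}$, and for any bundle twisted by $\cO(-mH)$ with $m\gg0$.

Fix a rational $1$-cycle $\Gamma$ on $Y$, and put
\[
v_{j}(E)=\frac{H^{3-j}\ch_{j}(\pi_{*}E)}{H^{3}}\quad(j=0,1,2),\qquad
v_{3}(E)=\frac{\ch_{3}(\pi_{*}E)+\Gamma\cdot\ch_{1}(\pi_{*}E)}{H^{3}}.
\]
Let $\Stab(X)$ be the space of stability conditions on $D_{0}^{b}(X)$ with the support property for $(v_{0},\dots,v_{3})$, and let $\Sg(X)$ be its geometric locus. The choice $\Gamma=0$ gives the space studied in \cite{BMS16,Mao25}. In Picard rank one, every choice gives this space.

A central charge $Z$ is \emph{normalized} if $Z+v_{3}$ is a combination of $v_{0},v_{1},v_{2}$. A geometric stability condition is normalized if its central charge is normalized and points have phase $1$. Each $\CC$-orbit in $\Sg(X)$ has exactly one normalized member. We write $\Coh^{\beta}(X)$ for the usual tilt of coherent sheaves at slope $\beta$.

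\begin{defn}\label{deftilt}
A normalized geometric stability condition $\sigma$ is of \emph{double-tilt type} if there is a nonempty open interval $I$ with the following property: the heart of every normalized geometric stability condition sufficiently near $\sigma$ is a tilt of $\Coh^{\beta}(X)$ for all $\beta\in I$. The \emph{double-tilt chamber} $\St(X)$ is the union of the $\CC$-orbits of these $\sigma$.
\end{defn}

The first Le Potier function is
\[
\Phi(\beta)=\lim_{\epsilon\to0}\ \sup\left\{\frac{v_{2}(F)}{v_{0}(F)}\ \middle|\ F\in\Coh(Y)\text{ slope semistable},\ \left|\frac{v_{1}(F)}{v_{0}(F)}-\beta\right|\le\epsilon\right\}.
\]
The open set $U=\{(\beta,\alpha)\mid\alpha>\Phi(\beta)\}$ contains the classical region $U_{0}=\{\alpha>\beta^{2}/2\}$. We call $p=(\beta,\alpha)\in U$ \emph{rational} if $\beta\in\Q$. Such a point defines a tilt-slope on $\Coh^{\beta}(X)$:
\[
\nu_{p}=\frac{v_{2}-\alpha v_{0}}{g},\qquad g=v_{1}-\beta v_{0}.
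\]
For $s,b\in\R$, the second Le Potier function is
\[
\Psi_{X}(p,s,b)=\lim_{\epsilon\to0}\ \sup\left\{\frac{v_{3}(E)-bv_{0}(E)}{g(E)}\ \middle|\ E\in\Coh^{\beta}(X)\ \ \nu_{p}\text{-semistable},\ |\nu_{p}(E)-s|\le\epsilon\right\}.
\]

A \emph{segment} $S$ is a connected component of the intersection of $U$ with a line $\alpha=s\beta+c$. We put $f=v_{2}-sv_{1}-cv_{0}$. For rational $p\in S$, tilting $\Coh^{\beta}(X)$ at $\nu_{p}=s$ gives a heart $\cA_{S}$, which turns out not to depend on $p$. A line may contain several segments. Our first main theorem is the following.

\begin{thm}[Proposition \ref{finite}, Theorems \ref{classification} and \ref{cell}]\label{main1}
Let $X$ satisfy Assumption \ref{assum}.

(1) We have $\Psi_{X}(p,s,b)<+\infty$ for all rational $p\in U$ and all $s,b\in\R$.

(2) The normalized stability conditions of double-tilt type are exactly the pairs
\[
\bigl(-v_{3}+ag+bv_{0}+zf,\ \cA_{S}\bigr),\qquad a,b\in\R,\quad\Im z>0,\quad a>\Psi_{X}(p,s,b).
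\]
Here $S$ is any segment, and any rational $p\in S$ may be used. The stability condition determines $S$.

(3) The chamber $\St(X)$ is open in $\Stab(X)$ and homeomorphic to $\R^{8}$.
\end{thm}

\subsection{Comparison with the base}

Part (3) gives a positive answer to Mao's question for the double-tilt chambers. There is also a canonical map between them.

\begin{thm}[Theorem \ref{comparison}]
Keeping the central charge and the segment defines an open embedding
\[
\iota\colon\St(X)\longrightarrow\St(Y).
\]
Its image contains every stability condition whose segment meets $U_{0}$.
\end{thm}

For local $\PP^{3}$, the map $\iota$ sends Mao's stability conditions to those of \cite{BMT14,BMS16}. The case of $\PP^{2}$ suggests that it should extend to an identification of the geometric loci. This fails for every Fano threefold.

\begin{thm}[Theorem \ref{fano}]\label{main3}
Let $Y$ be a Fano threefold, $H=-K_{Y}$, $\Gamma=c_{2}(Y)/12$ and $X=\mathrm{Tot}(\omega_{Y})$. Then $\iota$ is not surjective. Moreover, no continuous map $\St(Y)\to\Stab(X)$ preserves central charges and agrees with $\iota^{-1}$ at even one point.
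\end{thm}

With this $\Gamma$, the vector $(v_{0},\dots,v_{3})$ records the Hilbert polynomial. The theorem applies in particular to local $\PP^{3}$ with the lattice of \cite{Mao25}.

\subsection{Sketch of the proofs}

Outside $U_{0}$, the quadratic forms of \cite{BMS16} no longer control the support property. We replace them by a three-step filtration of each object of $\cA_{S}$. The outer factors are controlled by $\Re Z$ and the middle factor by $\Im Z$. This gives the support property and identifies the hearts of all nearby stability conditions. The finiteness of $\Psi_{X}$ is transported from $U_{0}$, where it follows from \cite{LLPZ26}. The viewpoint of fixing $\Im Z$ and varying $\Re Z$ in a convex set is that of \cite{Li25}.

For Theorem \ref{main3}, we show that $U$ extends well below the parabola near the point given by $\cO_{Y}$. In that region, the relevant tilt-semistable objects on $Y$ have $\chi\le0$. On $X$, an extension in the normal direction produces one with $\chi>0$.

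\subsection{Open questions}

We do not prove that every geometric stability condition is of double-tilt type. So we settle Mao's question for the double-tilt chambers and for the natural identification. We do not decide whether the full geometric loci are abstractly homeomorphic.

\begin{question}
Is $\St(X)=\Sg(X)$ for $\PP^{3}$ and for local $\PP^{3}$?
\end{question}

\subsection{Plan of the paper}

Section \ref{sec2} collects general facts. Section \ref{sec3} develops tilt stability on $U$ and bounds $v_{3}$. Section \ref{sec4} constructs and classifies the stability conditions. Section \ref{sec5} treats Fano threefolds.

\subsection{Notation}

The ground field is $\CC$. Sheaves on $X$ are always supported on the zero section, and $\cO_{P}$ is the skyscraper sheaf at $P\in Y$. The slope is $\mu=v_{1}/v_{0}$, with $\mu=+\infty$ in rank zero. Slope semistable sheaves are understood to have positive rank. We put $\Pi=(v_{1}/v_{0},v_{2}/v_{0})$ and $\Delta=v_{1}^{2}-2v_{0}v_{2}$. We abbreviate Harder--Narasimhan to HN.

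\section{Preliminaries}\label{sec2}

We write a stability condition as $(Z,\cP)$ or as $(Z,\cA)$, with $\cA=\cP(0,1]$. The distance between slicings is denoted by $d$. We use the following standard facts.

\begin{itemize}
\item The space $\Stab(X)$ is Hausdorff, and $\sigma\mapsto Z$ is a local homeomorphism. Suppose $|Z'(E)-Z(E)|<\sin(\pi/16)|Z(E)|$ for all $\sigma$-semistable $E$. Then there is a stability condition $(Z',\cP')$ with $d(\cP,\cP')<1/16$ \cite[Theorem 7.1]{Bri07}. The support property supplies the finite length hypothesis of that theorem, and it is inherited by $(Z',\cP')$.
\item Stability of an object is an open condition, and $\Sg(X)$ is open \cite[Proposition 3.3]{BM11}.
\item A possibly weak stability function on a Noetherian abelian category has the HN property if its imaginary part has discrete image \cite[Proposition 4.10]{MS17}.
\item A bounded heart $\cB\subseteq\langle\cA[1],\cA\rangle$ is the tilt of $\cA$ at the torsion pair $(\cA\cap\cB,\cA\cap\cB[-1])$ \cite[Lemma 1.1.2]{Pol07}.
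\end{itemize}

\begin{lem}\label{phaseone}
Along a path in $\Stab(X)$ on which $\Im Z$ is constant, the category $\cP(1)$ is constant.
\end{lem}

\begin{proof}
Let $d(\cP,\cP')<1/16$ and $\Im Z=\Im Z'$. For $E\in\cP(1)$, let $A\to E$ be its $\cP'$-truncation to phases $>1$. Then $A$ is a subobject of $E$ in $\cP(\frac12,\frac32]$, so $\Im Z(A)\ge0$. Hence $A=0$. The imaginary parts of the remaining HN factors are nonnegative and have sum zero. Thus $E\in\cP'(1)$.
\end{proof}

\begin{lem}\label{intervals}
Let $B$ be metrizable, and let $W\subseteq B\times\R$ be an open set whose fibers over $B$ are nonempty intervals. Then $W\cong B\times\R$.
\end{lem}

\begin{proof}
A partition of unity gives a continuous section $t_{0}$ of $W\to B$. Let $\rho$ be the minimum of $1$ and the distance to the complement of $W$. The map
\[
(b,t)\longmapsto\Bigl(b,\int_{t_{0}(b)}^{t}\frac{du}{\rho(b,u)}\Bigr)
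\]
is continuous, and it is an increasing bijection from each fiber onto $\R$. So it is a homeomorphism.
\end{proof}

\section{Tilt stability above the Le Potier function}\label{sec3}

Tilt stability for general Bogomolov--Gieseker functions is developed in \cite{LM26}. We prove the statements that we need directly on $X$.

\subsection{Basic settings}

\begin{lem}\label{thick}
Let $T\in D^{b}(Y)$ and $E\in D_{0}^{b}(X)$. If $\Hom(i_{*}(T\otimes\Sym^{k}V^{\vee}),E)=0$ for all $k\ge0$, then $\Hom(T,\pi_{*}E)=0$.
\end{lem}

\begin{proof}
The object $E$ is pushed forward from an infinitesimal neighbourhood $X_{m}$ of the zero section. So every map $\pi^{*}T\to E$ factors through $\pi^{*}T\otimes\cO_{X_{m}}$. This object is an iterated extension of the objects $i_{*}(T\otimes\Sym^{k}V^{\vee})$.
\end{proof}

\begin{lem}
A sheaf $E$ on $X$ is slope semistable if and only if $\pi_{*}E$ is.
\end{lem}

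\begin{proof}
If $\pi_{*}E$ is semistable then so is $E$, since $\pi_{*}$ is exact and faithful. Conversely, let $E$ be semistable, and let $T\subseteq\pi_{*}E$ be the HN part with slopes $>\mu(E)$. By Assumption \ref{assum}, the sheaf $T\otimes\Sym^{k}V^{\vee}$ also has all slopes $>\mu(E)$. Lemma \ref{thick} gives $T=0$.
\end{proof}

Thus sheaves on $X$ and on $Y$ define the same function $\Phi$. Let $\Coh^{>\beta}$ and $\Coh^{\le\beta}$ consist of the sheaves whose HN slopes are all $>\beta$, respectively all $\le\beta$. Both $i_{*}$ and $\pi_{*}$ are exact for the hearts $\Coh^{\beta}=\langle\Coh^{\le\beta}[1],\Coh^{>\beta}\rangle$.

An object $E$ lies in $\langle\Coh^{\beta}[1],\Coh^{\beta}\rangle$ exactly when
\begin{equation}\label{sandwich}
\cH^{j}(E)=0\text{ for }j\notin\{-2,-1,0\},\qquad\cH^{-2}(E)\in\Coh^{\le\beta},\qquad\cH^{0}(E)\in\Coh^{>\beta}.
\end{equation}
So a heart which is a tilt of both $\Coh^{\beta_{1}}$ and $\Coh^{\beta_{2}}$ is a tilt of $\Coh^{\beta}$ for every $\beta$ between them.

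\subsection{Tilt stability}

Let $p=(\beta,\alpha)\in U$ be rational, and put $h=v_{2}-\alpha v_{0}$. We have $g\ge0$ on $\Coh^{\beta}(X)$. If $g(E)=0$, then $\dim\cH^{0}(E)\le1$, and $\cH^{-1}(E)$ is zero or semistable of slope $\beta$. Since $\alpha>\Phi(\beta)$, it follows that $h(E)\ge0$, with equality only for zero-dimensional sheaves. So $-h+\sqrt{-1}g$ is a weak stability function.

The category $\Coh^{\beta}(Y)$ is Noetherian \cite[proof of Lemma 3.2.4]{BMT14}. Applying $\pi_{*}$ shows that $\Coh^{\beta}(X)$ is Noetherian too. Hence $\nu_{p}$ has HN filtrations. The functor $i_{*}$ preserves them, because $\pi_{*}$ sends subobjects of $i_{*}E$ to subobjects of $E$.

\begin{lem}\label{rank}
Fix $\beta\in\Q$ and $\alpha_{0}>\Phi(\beta)$. There is a constant $C$ such that the following hold for all $\alpha,\alpha'\ge\alpha_{0}$.

(1) If $E$ is $\nu_{\beta,\alpha}$-semistable of finite slope $\nu$, then $|v_{0}(E)|\le C(1+|\nu|)g(E)$.

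(2) If in addition $\eta=C|\alpha-\alpha'|\le\frac12$, then all $\nu_{\beta,\alpha'}$-HN slopes of $E$ lie within $2\eta(1+|\nu|)$ of $\nu$.
\end{lem}

\begin{proof}
Choose $\delta>0$ such that $v_{2}(F)-\alpha_{0}v_{0}(F)\le-\delta v_{0}(F)$ for all semistable sheaves with $|\mu(F)-\beta|\le\delta$. Let $F_{1}\subseteq\cH^{-1}(E)$ be the HN part with slopes $\ge\beta-\delta$. Let $F_{2}$ be the HN quotient of $\cH^{0}(E)$ with slopes $\le\beta+\delta$. In $\Coh^{\beta}(X)$, the object $F_{1}[1]$ is a subobject of $E$ and $F_{2}$ is a quotient. Hence
\[
\delta v_{0}(F_{1})\le h(F_{1}[1])\le|\nu|g(E),\qquad\delta v_{0}(F_{2})\le-h(F_{2})\le|\nu|g(E).
\]
The other HN factors of $\cH^{-1}(E)$ and $\cH^{0}(E)$ have total rank at most $g(E)/\delta$. This proves (1) with $C=2/\delta$.

For (2), let $F\subseteq E$ be the first $\nu_{\beta,\alpha'}$-HN factor, with slope $\nu^{+}$. This slope is finite, because $E$ has no nonzero subobject with $g=0$. Applying (1) to $F$ gives
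\[
\nu^{+}=\nu_{\beta,\alpha}(F)+(\alpha-\alpha')\frac{v_{0}(F)}{g(F)}\le\nu+\eta(1+|\nu^{+}|).
\]
So $\nu^{+}\le\nu+2\eta(1+|\nu|)$. The last factor is treated in the same way.
\end{proof}

\subsection{The heart of a segment}

Let $S$ be a segment of slope $s$, and let $p\in S$ be rational. Then $f=h-sg$. Let $\cT_{p},\cF_{p}\subseteq\Coh^{\beta}(X)$ consist of the objects whose $\nu_{p}$-HN slopes are all $>s$, respectively all $\le s$. Put $\cA_{p}=\langle\cF_{p}[1],\cT_{p}\rangle$.

This heart contains all sheaves of dimension $\le1$, and $f\ge0$ on it. An object $E\in\cA_{p}$ has $f(E)=0$ exactly when it is an extension
\begin{equation}\label{kerf}
0\to F[1]\to E\to T\to0,
\end{equation}
where $T$ is a zero-dimensional sheaf and $F$ is $\nu_{p}$-semistable of slope $s$. Either term may vanish.

\begin{lem}\label{recognition}
Let $\cB$ be the tilt of $\Coh^{\beta}(X)$ at a torsion pair $(\cT,\cF)$. Suppose that $\cB$ contains all $\cO_{P}$ and that $f\ge0$ on $\cB$. Then $\cF\subseteq\cF_{p}$. If moreover $\cB$ contains no $\nu_{p}$-semistable object of slope $s$, then $\cB=\cA_{p}$.
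\end{lem}

\begin{proof}
The $\cT_{p}$-part of an object of $\cF$ lies in $\cF$, so it has $f\le0$. It is therefore zero-dimensional. Then it also lies in $\cT$, so it vanishes.

The $\cF_{p}$-quotient of an object of $\cT$ lies in $\cT$, so it has $f\ge0$. It is therefore zero or semistable of slope $s$. Under the last hypothesis it is zero, and $\cT\subseteq\cT_{p}$.
\end{proof}

\begin{prop}\label{independence}
Neither the heart $\cA_{S}:=\cA_{p}$ nor the set of $\nu_{p}$-semistable objects of slope $s$ depends on the rational point $p\in S$.
\end{prop}

\begin{proof}
Let $p,p'\in S$ have first coordinates $\beta<\beta'$. Every semistable sheaf with slope in $[\beta,\beta']$ has $f<0$. For $T\in\cT_{p}$, the last HN factor of $\cH^{0}(T)$ is a quotient of $T$. It has $f\ge0$, so $\cH^{0}(T)\in\Coh^{>\beta'}$. Dually, $\cH^{-1}(F)\in\Coh^{\le\beta}$ for $F\in\cF_{p'}$.

By \eqref{sandwich}, $\cA_{p}$ is a tilt of $\Coh^{\beta'}$ and $\cA_{p'}$ is a tilt of $\Coh^{\beta}$. Apply the first assertion of Lemma \ref{recognition} at $p$ and at $p'$. It shows that the aisles of the two t-structures contain each other, so $\cA_{p}=\cA_{p'}$.

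By \eqref{kerf}, a nonzero $F$ is semistable of slope $s$ exactly when $F[1]\in\cA_{S}$, $f(F)=0$, and $\Hom(F[1],\cO_{P})=0$ for all $P$. These conditions do not involve $p$.
\end{proof}

The next proof uses a form of Bayer's argument with crossing walls; compare \cite{LZ19}.

\begin{prop}\label{push}
Let $p\in U_{0}$ be rational. An object $E\in\Coh^{\beta}(X)$ is $\nu_{p}$-semistable if and only if $\pi_{*}E$ is.
\end{prop}

\begin{proof}
It suffices to treat a semistable $E$ of finite slope $s$. Let $S$ be the segment through $p$ of slope $s$. It contains an open chord of the parabola, whose endpoints have first coordinates $x_{1}<x_{2}$. Let $S_{t}$ be the segment containing the chord from $x_{1}+t$ to $x_{2}+t$. Let $\mathcal{U}_{t}\subseteq D^{b}(Y)$ be the aisle generated by the nonnegative shifts of $\cA_{S_{t}}$.

If $0<t'-t<x_{2}-x_{1}$, the two chords cross at the first coordinate $(x_{1}+x_{2}+t+t')/2$. When this number is rational, we can compute both hearts at the crossing point. As $S_{t'}$ has the larger slope, we get $\mathcal{U}_{t'}\subseteq\mathcal{U}_{t}$. For rational $e>0$, subdivide $[0,e]$ finely by points lying alternately in $\Q$ and in $\Q-x_{1}-x_{2}$. This gives $\mathcal{U}_{e}\subseteq\mathcal{U}_{0}$.

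A line bundle of class $eH$ carries $\mathcal{U}_{0}$ to $\mathcal{U}_{e}$. Also $D^{\le-2}\subseteq\mathcal{U}_{0}\subseteq D^{\le0}$ for the standard t-structure. Assumption \ref{assum} gives an exact sequence
\[
0\to K\to L_{1}\to L_{0}\to V^{\vee}\to0,
\]
and tensoring with each of $L_{0}$, $L_{1}[1]$ and $K[2]$ preserves $\mathcal{U}_{0}$. Hence so does tensoring with $V^{\vee}$, and with the summand $\Sym^{k}V^{\vee}$ of $(V^{\vee})^{\otimes k}$.

Let $T$ be the $\cT_{p}$-part of $\pi_{*}E$. Then $i_{*}(T\otimes\Sym^{k}V^{\vee})$ lies in the aisle of $\cA_{S}$ on $X$, while $E\in\cA_{S}[-1]$. Lemma \ref{thick} gives $T=0$, so $\pi_{*}E$ is semistable.
\end{proof}

\begin{rmk}
At rational points of $U_{0}$, the inequality conjectured for $X$ in \cite{Mao25} is therefore equivalent to the Bayer--Macr\`i--Toda inequality for $Y$. By \cite{Li19}, it holds for the canonical bundle of every Fano threefold of Picard rank one.
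\end{rmk}

\subsection{Bogomolov--Gieseker type inequality with $\ch_{3}$}

We use two known inequalities on $Y$. The first follows from \cite[Theorem 3.5]{BMS16} and the Hodge index theorem. The second is \cite[Theorem 1.1]{LLPZ26}.

\begin{thm}\label{known}
There is a constant $C_{0}=C_{0}(Y,H,\Gamma)$ with the following property. Let $p\in U_{0}$, and let $E\in\Coh^{\beta}(Y)$ be $\nu_{p}$-semistable of finite slope. Put $w_{j}=H^{3-j}(e^{-\beta H}\ch(E))_{j}/H^{3}$. Then $E$ satisfies $\Delta\ge0$ and
\[
|\Gamma\cdot\ch_{1}|\le C_{0}\bigl(|v_{1}|+g+\sqrt{\Delta}\bigr),\qquad
6g\bigl(w_{3}-C_{0}\sqrt{\Delta}\bigr)\le(2\alpha-\beta^{2})\Delta+4w_{2}^{2}.
\]
\end{thm}

\begin{prop}\label{finite}
Let $p\in U$ be rational and $K>0$. Then $v_{3}/g$ is bounded above on the $\nu_{p}$-semistable objects of $\Coh^{\beta}(X)$ with $|\nu_{p}|\le K$. In particular, $\Psi_{X}(p,s,b)<+\infty$.
\end{prop}

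\begin{proof}
By Lemma \ref{rank}(1), the ratios $v_{j}/g$ for $j\le2$ are bounded on these objects. For $p\in U_{0}$, the claim now follows from Proposition \ref{push} and Theorem \ref{known}.

In general, move vertically from $p$ to a point $p_{1}\in U_{0}$ in finitely many steps, each allowed by Lemma \ref{rank}(2). At each step, replace every factor by its HN factors. This filters the given object by $\nu_{p_{1}}$-semistable objects whose slopes are bounded in terms of $p$, $p_{1}$ and $K$. Add the inequalities for these factors.
\end{proof}

\section{The double-tilt chamber}\label{sec4}

\subsection{Admissible central charges}

Let $S$ be a segment, and let $Z$ be a normalized central charge with $\Im Z\in\R_{>0}f$. Given a rational $p\in S$, we can write $Z=-v_{3}+ag+bv_{0}+zf$ in a unique way.

\begin{defn}
The pair $(S,Z)$ is \emph{admissible at $p$} if there is $\epsilon>0$ such that
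\begin{equation}\label{adm}
\Re Z(E)\ge\epsilon g(E)\quad\text{for all $\nu_{p}$-semistable $E$ with }|\nu_{p}(E)-s|\le\epsilon.
\end{equation}
Equivalently, $a>\Psi_{X}(p,s,b)$.
\end{defn}

For a normalized $Z'$ near $Z$, the form $\Im Z'$ defines a nearby line. This line contains a point $p'=(\beta,\alpha')$ near $p$. We let $S'$ be its segment through $p'$. Any other rational point of $S$ gives the same $S'$ when $Z'$ is close enough to $Z$, because $U$ is open.

\begin{lem}\label{open}
(1) If \eqref{adm} holds, then for all $Z'$ near $Z$ it holds for $(S',Z')$ at $p'$, with $\epsilon/2$ in place of $\epsilon$.

(2) The pair $(S,Z)$ is admissible at $p$ if and only if every normalized $Z'$ near $Z$ is a stability function on $\cA_{S'}$. In particular, admissibility does not depend on $p$.
\end{lem}

\begin{proof}
(1) Let $E$ be $\nu_{p'}$-semistable, with slope within $\epsilon/2$ of the slope of $S'$. By Lemma \ref{rank}(2), its $\nu_{p}$-HN slopes are within $\epsilon$ of $s$. So $\Re Z(E)\ge\epsilon g(E)$. The difference $Z'-Z$ involves only $v_{0},v_{1},v_{2}$. Hence $|Z'(E)-Z(E)|\le\epsilon g(E)/2$ for $Z'$ near $Z$, by Lemma \ref{rank}(1).

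(2) One direction follows from (1) and \eqref{kerf}. Suppose that admissibility fails. Then there are $\nu_{p}$-semistable objects $E_{n}$ with slopes $s_{n}\to s$ and $\Re Z(E_{n})<g(E_{n})/n$. The charges
\[
Z_{n}=\Re Z-g/n+\sqrt{-1}\,(\Im z)(h-s_{n}g)
\]
converge to $Z$. The object $E_{n}[1]$ lies in the corresponding heart and has $Z_{n}(E_{n}[1])>0$.
\end{proof}

\subsection{Construction}

Fix an admissible pair $(S,Z)$, a rational point $p\in S$, and $\epsilon$ as in \eqref{adm}. Write $\cA=\cA_{S}$. An orientation-preserving real linear map of $\CC$ which fixes $\R$ pointwise preserves hearts, normalization and admissibility. So we may assume $Z=R+\sqrt{-1}f$ with $R$ real.

Using $\nu_{p}$-HN slopes, define three subcategories of $\cA$:
\begin{itemize}
\item $\cA_{+}$ consists of the objects $F[1]$, where $F$ has slopes in $[s-\epsilon,s]$;
\item $\cA_{0}$ is generated under extensions by the objects $F[1]$, where $F$ has slopes $<s-\epsilon$, and by the objects $T$ with slopes in $(s+\epsilon,+\infty]$;
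\item $\cA_{-}$ consists of the objects $T$ with slopes in $(s,s+\epsilon]$.
\end{itemize}
Every $E\in\cA$ has a filtration with subobject $E_{+}\in\cA_{+}$, middle factor $E_{0}\in\cA_{0}$ and quotient $E_{-}\in\cA_{-}$. There are no nonzero maps from an earlier category in this list to a later one. Hence $\cA_{+}$ is closed under quotients, and $\cA_{-}$ is closed under subobjects.

Put $\|E\|=\max_{j\le2}|v_{j}(E)|$. There is a constant $M$ such that
\begin{equation}\label{three}
\begin{aligned}
f&\le-R, & \|\cdot\|&\le-MR &&\text{on }\cA_{+},\\
&& \|\cdot\|&\le Mf &&\text{on }\cA_{0},\\
f&\le R, & \|\cdot\|&\le MR &&\text{on }\cA_{-}.
\end{aligned}
\end{equation}
It suffices to check this on semistable factors. For $\cA_{\pm}$, use \eqref{adm} and Lemma \ref{rank}(1). For a factor of $\cA_{0}$ of finite slope $\nu$, use $f=|\nu-s||g|$, $|\nu-s|>\epsilon$ and Lemma \ref{rank}(1). A factor $T$ of infinite slope satisfies
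\[
f(T)\ge\delta v_{0}(\cH^{-1}(T))+v_{2}(\cH^{0}(T)),
\]
with $\delta$ as in the proof of that lemma, and this bounds $\|T\|$. By Lemma \ref{open}(1), the constant $M$ can be chosen uniformly for nearby pairs.

\begin{lem}\label{support}
Each $\cO_{P}$ is a simple object of $\cA$. Every $Z$-semistable $E\in\cA$ satisfies $\|E\|\le3M|Z(E)|$.
\end{lem}

\begin{proof}
A subobject or quotient of $\cO_{P}$ has $f=0$. By \eqref{kerf}, both have $g\le0$, hence $g=0$. So both are zero-dimensional sheaves, which proves the first claim.

Suppose $f(E)>0$. Semistability gives
\[
-R(E_{+})\le-R(E)\frac{f(E_{+})}{f(E)}\le|Z(E)|,\qquad R(E_{-})\le R(E)\frac{f(E_{-})}{f(E)}\le|Z(E)|.
\]
If $f(E)=0$, then $E_{-}=0$ and $-R(E_{+})\le-R(E)$. In both cases $f(E_{0})\le|Z(E)|$. Now apply \eqref{three}.
\end{proof}

Since $R+v_{3}$ involves only $v_{0},v_{1},v_{2}$, the lemma also bounds $|v_{3}(E)|$ by a multiple of $|Z(E)|$. This is the support property, with a locally uniform constant.

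The next lemma is a variant of the duality arguments in \cite[Section 5]{BMT14} and in the appendix of \cite{Mao25}.

\begin{lem}\label{noetherian}
If $f$ has rational coefficients, then $\cA$ is Noetherian.
\end{lem}

\begin{proof}
Let $K_{1}\subseteq K_{2}\subseteq\cdots\subseteq E$ be a chain in $\cA$. The values of $f$ are discrete. After dividing by some $K_{n}$ and discarding the earlier terms, we may assume $f(K_{j})=0$ for all $j$. Write $\cH^{-1}_{\beta}$ for cohomology with respect to $\Coh^{\beta}$. By \eqref{kerf}, the numbers $-g(K_{j})=g(\cH^{-1}_{\beta}(K_{j}))$ are nondecreasing, and they are bounded by $g(\cH^{-1}_{\beta}(E))$. After dividing again, we may assume that all $K_{j}$ are zero-dimensional sheaves. It remains to bound their lengths.

Let $\mathbb{D}=R\mathcal{H}om(-,\omega_{Y}[3])$ and let $A\in\cA$. The heart $\cA$ contains all sheaves of dimension $\le1$. So Lemma \ref{thick} gives $\Hom(T[j],\pi_{*}A)=0$ for $j>0$ and every sheaf $T$ on $Y$ of dimension $\le1$. Taking $T=\cO_{P}$ shows that $\mathbb{D}\pi_{*}A\in D^{\le0}$. If $N$ is a line bundle on an integral curve, then $\mathbb{D}N=T[1]$ with $\dim T=1$. Hence $\Hom(\cH^{0}(\mathbb{D}\pi_{*}A),N)=0$ for all such $N$. Therefore $\cH^{0}(\mathbb{D}\pi_{*}A)$ has finite length.

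Apply this to $A=E$ and $A=E/K_{j}$. We find that the finite length sheaf $\cH^{0}(\mathbb{D}\pi_{*}E)$ surjects onto $\mathbb{D}\pi_{*}K_{j}$. This gives the bound.
\end{proof}

\begin{prop}\label{deform}
Suppose that $(Z,\cA)$ is a stability condition, with slicing $\cP$. Let $(Z',\cP')$ be a stability condition such that $Z'$ is normalized, $(S',Z')$ is admissible, and
\[
d(\cP,\cP')<\tfrac{1}{16},\qquad|\Im Z'-f|\le\tfrac{1}{2M}\|\cdot\|.
\]
Then $\cP'(0,1]=\cA_{S'}$.
\end{prop}

\begin{proof}
By \eqref{three} and the closure properties of $\cA_{\pm}$, we have
\[
\cA_{+}\subseteq\cP[\tfrac34,1],\qquad\cA_{-}\subseteq\cP(0,\tfrac14],\qquad\Im Z'\ge f/2\ \text{ on }\cA_{0}.
\]
We first show that $\cP'(0,1]\subseteq\langle\Coh^{\beta}[1],\Coh^{\beta}\rangle$. This is clear for phases in $[\frac1{16},\frac{15}{16}]$, since such objects lie in $\cA$. So let $E\in\cP'(\phi)$ with $|\phi|<\frac1{16}$. There is a triangle
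\[
A\to E\to B[-1],\qquad A\in\cP(0,\tfrac18),\quad B\in\cP(\tfrac78,1].
\]
These phases force $A_{+}=0$ and $B_{-}=0$.

Suppose $\phi\le0$. The cone of $A_{0}\to E$ is an extension of $B[-1]$ by $A_{-}$, so it lies in $\cP(-\frac18,\frac14]$. Hence $A_{0}$ is a subobject of $E$ in the heart $\cP'(-\frac12,\frac12]$. Thus $\Im Z'(A_{0})\le0$, and so $f(A_{0})=0$. Since $A_{0}\in\cP(0,\frac18)$, we get $A_{0}=0$. Therefore $A\in\Coh^{\beta}$, and $E[1]\in\langle\Coh^{\beta}[1],\Coh^{\beta}\rangle$.

Suppose $\phi>0$. The fiber of $E\to B_{0}[-1]$ is an extension of $B_{+}[-1]$ by $A$, so it lies in $\cP[-\frac14,\frac18)$. Hence $B_{0}[-1]$ is a quotient of $E$ in $\cP'(-\frac12,\frac12]$. If it were nonzero, we would have $\Im Z'(B_{0})<0$, which is impossible. Therefore $B[-1]\in\Coh^{\beta}$, and $E\in\langle\Coh^{\beta}[1],\Coh^{\beta}\rangle$.

So $\cP'(0,1]$ is a tilt of $\Coh^{\beta}$. Each $\cO_{P}$ is simple in $\Coh^{\beta}$ and has $\cP'$-phases near $1$, so it lies in $\cP'(0,1]$. A $\nu_{p'}$-semistable object whose slope is that of $S'$ has $Z'\in\R_{>0}$, by admissibility. It cannot lie in $\cP'(0,1]$. Lemma \ref{recognition} finishes the proof.
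\end{proof}

\begin{thm}\label{existence}
If $(S,Z)$ is admissible, then $(Z,\cA_{S})$ is a normalized stability condition of double-tilt type. Every nearby stability condition with normalized central charge $Z'$ has heart $\cA_{S'}$.
\end{thm}

\begin{proof}
If $f$ is rational, Lemmas \ref{support} and \ref{noetherian} show that $(Z,\cA_{S})$ is a stability condition. In general, choose rational lines converging to the given one, with forms $f_{n}$ and segments $S_{n}$. The pairs $\sigma_{n}=(R+\sqrt{-1}f_{n},\cA_{S_{n}})$ are stability conditions for large $n$. Their constants $M$ and their support constants are uniform. For large $n$ we can therefore deform $\sigma_{n}$ to a stability condition with central charge $Z$, moving the slicing by less than $1/16$. By Proposition \ref{deform}, applied to $\sigma_{n}$, its heart is $\cA_{S}$.

This stability condition is geometric by Lemma \ref{support}. The last assertion follows from Lemma \ref{open} and Proposition \ref{deform}. Nearby segments $S'$ all lie over a common open interval. So $(Z,\cA_{S})$ is of double-tilt type, by Proposition \ref{independence} and \eqref{sandwich}.
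\end{proof}

\subsection{Classification and topology}

\begin{thm}\label{classification}
The map $(S,Z)\mapsto(Z,\cA_{S})$ is a bijection from the admissible pairs onto the normalized stability conditions of double-tilt type.
\end{thm}

\begin{proof}
Let $\sigma$ and $I$ be as in Definition \ref{deftilt}, and fix a rational $\beta\in I$. Let $\sigma'=(Z',\cB)$ range over a small open neighbourhood of $\sigma$ among the normalized geometric stability conditions. Then $Z'$ ranges over an open neighbourhood of $Z$ among the normalized charges.

\emph{Step 1. The coefficient of $v_{2}$ in $\Im Z$ is positive.} Suppose that it is negative for some $Z'$. Let $N$ be a line bundle on a smooth curve in $Y$. Its nonzero subobjects in $\Coh^{\beta}(X)$ are subsheaves, and they have $\Im Z'<0$. So $N[1]\in\cB$ for every such $N$. For a point $P$ of the curve, the sheaves $N(nP)/N$ are then subobjects of $N[1]$ in $\cB$. They have phase $1$ and unbounded mass, which contradicts the HN property. So the coefficient is nonnegative for all $Z'$, hence positive for $Z$.

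\emph{Step 2. The part over $I$ of the line defined by $\Im Z$ lies in $U$.} Let $F$ be a semistable sheaf with slope in $I$. Choose $\beta_{1}<\mu(F)<\beta_{2}$ in $I$. Both $F\in\Coh^{\beta_{1}}$ and $F[1]\in\Coh^{\beta_{2}}$ lie in $\langle\cB,\cB[-1]\rangle$. Thus $F[1]\in\cB$ and $\Im Z'(F)\le0$. Take $Z'=Z+\sqrt{-1}\eta v_{0}$ for a fixed small $\eta>0$. This proves the claim. Let $S$ be the resulting segment.

\emph{Step 3. Every $\sigma'$-stable object $K$ of phase $1$ has $g(K)\le0$.} Otherwise, deform $Z'$ to $Z'-\sqrt{-1}\eta g$ for small $\eta>0$. Then $K$ stays stable, with phase slightly above $1$. So both $K$ and $K[-1]$ lie in $\langle\Coh^{\beta}[1],\Coh^{\beta}\rangle$. This means $K\in\Coh^{\beta}[1]$, which contradicts $g(K)>0$.

By Step 3, the heart $\cB$ contains no object with $\Im Z'=0$ and $g>0$. Lemma \ref{recognition} gives $\cB=\cA_{S'}$ for all $\sigma'$ near $\sigma$. By Lemma \ref{open}(2), the pair $(S,Z)$ is admissible. This proves surjectivity.

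Finally, suppose that two segments of one line give the same $\sigma$. By Theorem \ref{existence} and \eqref{sandwich}, we can choose $I$ to meet the projections of both. By Step 2, the segments coincide.
\end{proof}

\begin{thm}\label{cell}
The chamber $\St(X)$ is open in $\Stab(X)$ and homeomorphic to $\R^{8}$.
\end{thm}

\begin{proof}
Let $\Sigma$ be the normalized part of $\St(X)$. By Theorem \ref{existence}, the set $\St(X)\cong\CC\times\Sigma$ is open. Let $W\subseteq\Sigma\times\R$ consist of the pairs $(\sigma,\beta)$ such that the segment of $\sigma$ contains a point $(\beta,\alpha)$. This is an open set with interval fibers, so $W\cong\Sigma\times\R$ by Lemma \ref{intervals}.

For $(\sigma,\beta)\in W$, write $Z=-v_{3}+a(v_{1}-\beta v_{0})+bv_{0}+zf$. Let $\mathbb{H}$ be the upper half-plane. The map
\[
W\longrightarrow(U\times\R^{2}\times\mathbb{H})\times\R,\qquad(\sigma,\beta)\longmapsto\bigl((\beta,\alpha),s,b,z;a\bigr)
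\]
is a local homeomorphism. It is injective, because $(\beta,\alpha)$ and $s$ determine the segment. So it identifies $W$ with an open subset.

For a fixed segment, admissibility is a convex condition on $Z$. Hence the fibers of $W\to U\times\R^{2}\times\mathbb{H}$ are intervals. To see that they are nonempty, choose rational points of the segment with first coordinates $\beta_{1}<\beta<\beta_{2}$. By Proposition \ref{finite}, the two charges $-v_{3}+a(v_{1}-\beta_{j}v_{0})+bv_{0}+zf$ are admissible for $a\gg0$. A convex combination of them lies in the fiber.

Lemma \ref{intervals} now gives $U\cong\R^{2}$ and $W\cong\R^{7}$. Therefore $\St(X)\cong\R\times(\R\times\Sigma)\cong\R^{8}$.
\end{proof}

\begin{thm}\label{comparison}
A pair which is admissible for $X$ is admissible for $Y$. The converse holds if its segment meets $U_{0}$. The resulting $\CC$-equivariant map $\iota\colon\St(X)\to\St(Y)$ is an open embedding.
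\end{thm}

\begin{proof}
The first claim holds because $i_{*}$ preserves $\nu_{p}$-semistability. For the second, test admissibility at a rational $p\in S\cap U_{0}$ and use Proposition \ref{push}. By Theorems \ref{existence} and \ref{classification}, the map $\iota$ is continuous and injective. It preserves central charges, so it is a local homeomorphism.
\end{proof}

\section{The canonical bundle of a Fano threefold}\label{sec5}

Now let $Y$ be Fano, and put $L=\omega_{Y}^{-1}$, $H=c_{1}(L)$, $\Gamma=c_{2}(Y)/12$ and $X=\mathrm{Tot}(\omega_{Y})$. We write $\cO=\cO_{Y}$ and $\chi(E)=\chi(Y,\pi_{*}E)$. The Riemann--Roch theorem gives
\begin{equation}\label{RR}
\chi=v_{0}+H^{3}\left(\tfrac{1}{12}v_{1}+\tfrac12v_{2}+v_{3}\right).
\end{equation}
The powers of $L$, shifted into $\Coh^{\beta}(Y)$, are tilt-stable throughout $U_{0}$ \cite[Corollary 3.11]{BMS16}.

\subsection{The Le Potier function near the structure sheaf}

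The next proof uses Li's method of a counterexample with minimal discriminant \cite{Li19}.

\begin{prop}\label{cusp}
There is $\epsilon_{0}\in(0,1)$ such that $\Phi(x)\le x$ for $-\epsilon_{0}<x\le0$.
\end{prop}

\begin{proof}
For a small rational $\gamma\in(0,\frac14)$, consider the open convex set
\[
N=\left\{(x,y)\ \middle|\ -\gamma<x<0,\quad y>x,\quad y>\tfrac12\gamma^{2}-\tfrac12(x+\gamma)\right\}.
\]
It is closed under increasing $y$. Its closure contains the two vertical rays in $U_{0}$ over $\beta=-\gamma$ and $\beta=0$. We show that no slope semistable sheaf has $\Pi\in N$. Together with $\Phi(0)\le0$, this proves the claim with $\epsilon_{0}=\gamma/4$.

Suppose that such a sheaf exists. Take a stable factor with largest $v_{2}/v_{0}$, and then its double dual. This gives a stable reflexive sheaf $E$ with $\Pi(E)\in N$, and it does not increase $\Delta$. For $\alpha\gg0$, the sheaf $E$ is tilt-semistable on the left ray \cite[Lemma 2.7]{BMS16}. Also $E[1]$ is tilt-semistable on the right ray for $\alpha\gg0$, by the same lemma for $E^{\vee}$ and duality \cite[Proposition 5.1.3]{BMT14}.

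Consider all objects of nonzero rank with $\Pi\in N$ that are tilt-semistable at some point of one of the two rays. Choose one, $F$, with minimal $\Delta$. We claim that $F$ is semistable on its whole ray. Otherwise there is a wall point $q$ on the ray, at which the Jordan--H\"older factors of $F$ have smaller $\Delta$ \cite[Corollary 3.10]{BMS16}. Choose a factor $F'$ that maximizes $v_{0}/g$ on the left ray, or minimizes it on the right ray. Then $\Pi(F')$ lies on the line segment from $\Pi(F)$ to $q$, and differs from $q$. So $\Pi(F')\in N$, contradicting minimality.

By \cite[Lemma 2.7]{BMS16}, either $F$ is a semistable sheaf, or $\cH^{-1}(F)$ is semistable and $\dim\cH^{0}(F)\le1$. In both cases we obtain a semistable sheaf with $\Pi\in N$ and $\Delta\le\Delta(F)$. So we may choose the reflexive sheaf $E$ above with $\Delta(E)=\Delta(F)$. The claim then applies to both $E$ and $E[1]$.

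On the left ray, let $\alpha\to\gamma^{2}/2$. The limit of $\nu(E)$ is greater than $-\frac12$, by the definition of $N$. The limit of $\nu(L^{-1}[1])$ is $-\frac12(1+\gamma)$. Hence $H^{2}(E)=\Hom(E,L^{-1}[1])^{\vee}=0$. Also $H^{0}(E)=0$, since $\mu(E)<0$. Thus $\chi(E)\le0$.

Put $r=v_{0}(E)$. We have $|v_{2}(E)|\le|v_{1}(E)|\le\gamma r$, and so $\Delta(E)\le3\gamma r^{2}$. Apply Theorem \ref{known} to $E[1]$ on the right ray, and let $\alpha\to0$. This gives $v_{3}(E)\ge-C_{1}\sqrt{\gamma}\,r$, where $C_{1}$ depends only on $Y$. For small $\gamma$, formula \eqref{RR} gives $\chi(E)>0$. This is a contradiction.
\end{proof}

Fix a rational $\beta$ with $-\epsilon_{0}/4<\beta<0$. The points $p=(\beta,\alpha)$ with $\beta<\alpha\le\beta/2$ lie in $U$, and $\nu_{p}(\cO)=\alpha/\beta\in[\frac12,1)$. Put $p_{0}=(\beta,\beta/2)$.

\begin{lem}\label{onY}
Let $p=(\beta,\alpha)$ with $\beta<\alpha\le\beta/2$. The following hold on $Y$.

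(1) The sheaf $\cO$ is $\nu_{p}$-semistable. Each nonzero subobject of the same slope has zero-dimensional quotient.

(2) The sheaf $L$ is $\nu_{p_{0}}$-semistable of slope $\frac12$.

(3) If $E$ is $\nu_{p}$-semistable and $0<\nu_{p}(E)<\nu_{p}(\cO)$, then $\chi(E)\le0$.
\end{lem}

\begin{proof}
(1) A subobject $F\subseteq\cO$ in $\Coh^{\beta}(Y)$ is a sheaf, and the sheaf kernel $K$ of $F\to\cO$ lies in $\Coh^{\le\beta}$. So the HN slopes of $F$ lie in $(\beta,0]$. The inequality $\nu_{p}(F)\ge\nu_{p}(\cO)$ says that $v_{2}-(\alpha/\beta)v_{1}$ is nonnegative on $F$. By Proposition \ref{cusp}, this form is negative on every HN factor of negative slope, and nonpositive in slope zero. Hence $v_{1}(F)=v_{2}(F)=0$. This forces $K=0$, and $\cO/F$ is zero-dimensional.

(2) We have $\Phi(x)\le x/2$ on $[\beta,1]$. Take $\alpha'$ slightly larger than $\beta/2$. The line through $(\beta,\alpha')$ and $\Pi(L)=(1,\frac12)$ lies in $U$ over $[\beta,1)$, and this part meets $U_{0}$. By Proposition \ref{independence}, $L$ is $\nu_{\beta,\alpha'}$-semistable. Let $\alpha'\to\beta/2$.

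(3) The line through $p$ and $\Pi(L^{-1})=(-1,\frac12)$ has negative slope. It lies in $U_{0}$ over $(-1,x_{0})$, where $x_{0}=(2\alpha+\beta)/(1+\beta)>4\beta$. Over $x\in[x_{0},\beta]$, its height is at least $\alpha>x\ge\Phi(x)$. By Proposition \ref{independence}, $L^{-1}[1]$ is $\nu_{p}$-semistable of negative slope.

The objects $\cO$, $E$ and $L^{-1}[1]$ lie in one heart and have decreasing slopes. So $\Ext^{j}(\cO,E)=0$ for $j\le0$, and $\Ext^{j}(\cO,E)=\Hom(E,L^{-1}[3-j])^{\vee}=0$ for $j\ge2$.
\end{proof}

\subsection{An object that exists only on the total space}

\begin{prop}\label{onX}
Let $p=(\beta,\alpha)$ with $\alpha$ slightly smaller than $\beta/2$. There is a $\nu_{p}$-semistable $E\in\Coh^{\beta}(X)$ with $0<\nu_{p}(E)<\nu_{p}(\cO)$ and $\chi(E)>0$.
\end{prop}

\begin{proof}
Let $S_{0}$ be the segment through $p_{0}$ of slope $\frac12$. On $Y$, the objects $\cO[1]$ and $L[1]$ lie in $\cA_{S_{0}}$ and have $f=0$. The object $\cO[1]$ is simple. Indeed, write a nonzero subobject in the form \eqref{kerf}. Then $F\neq0$, because $\Ext^{1}(\cO_{P},\cO)=0$. The quotient $\cO/F$ is zero-dimensional by Lemma \ref{onY}(1). It also lies in $\cF_{p_{0}}$, so it vanishes.

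It follows that the evaluation map $H^{0}(L)\otimes\cO[1]\to L[1]$ is injective in $\cA_{S_{0}}$. Its cokernel has $f=0$ and admits no nonzero map to any $\cO_{P}$. Hence
\[
B=\mathrm{Cone}\bigl(H^{0}(L)\otimes\cO\to L\bigr)
\]
is $\nu_{p_{0}}$-semistable of slope $\frac12$. Kodaira vanishing gives $R\Hom(\cO,B)=0$ and $\Hom(L,B)=\CC$. Also $\Ext^{j}(\cO_{P},B)=0$ for $j\le1$, because $B$ is a two-term complex of bundles.

The Koszul resolution of the zero section gives
\[
\Ext^{j}_{X}(i_{*}A,i_{*}A')=\Ext^{j}_{Y}(A,A')\oplus\Ext^{j-1}_{Y}(A\otimes L,A').
\]
Thus $\Hom_{X}(i_{*}\cO,i_{*}B)=0$ and $\Ext^{1}_{X}(i_{*}\cO,i_{*}B)=\CC$. Let
\[
0\to i_{*}B\to G\to i_{*}\cO\to0
\]
be the nonsplit extension in $\Coh^{\beta}(X)$. It is $\nu_{p_{0}}$-semistable of slope $\frac12$, and
\begin{equation}\label{G}
\chi(G)=1,\qquad\Hom(i_{*}\cO,G)=0,\qquad\Ext^{1}(\cO_{P},G)=0\ \text{ for all }P.
\end{equation}

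By Lemma \ref{rank}(2), the $\nu_{p}$-HN slopes of $G$ are close to $\frac12$, hence positive. We claim that they are smaller than $\nu_{p}(\cO)$. Since $\chi(G)=1$, one of the HN factors is then the required object.

Suppose that the first factor $F$ has slope $s'\ge\nu_{p}(\cO)$. We have $\nu_{p}-\nu_{p_{0}}=(\beta/2-\alpha)v_{0}/g$ and $\nu_{p_{0}}(F)\le\nu_{p_{0}}(\cO)$. So $v_{0}(F)/g(F)\ge1/|\beta|$, which means $v_{1}(F)\le0$.

The line through $p$ of slope $s'$ lies in $U$ over $[\beta,0)$, by Proposition \ref{cusp}. By Proposition \ref{independence}, $F\in\Coh^{\beta'}(X)$ for all rational $\beta'\in[\beta,0)$. So $\cH^{0}(F)$ has slopes $\ge0$, while $\cH^{-1}(F)$ has slopes $\le\beta$. Since $v_{1}(F)\le0$, the object $F$ is a sheaf with $v_{1}(F)=0$. It has no nonzero subsheaf of dimension $\le1$, so it is slope semistable. The inequality $s'\ge\nu_{p}(\cO)$ gives $v_{2}(F)\ge0$, hence $v_{2}(F)=0$.

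The tautological map $F\otimes\pi^{*}L\to F$ vanishes for slope reasons, so $F=i_{*}F'$. Bogomolov's inequality gives $v_{2}(F'^{\vee\vee})=0$, so $F'^{\vee\vee}/F'$ is zero-dimensional. By \cite[Theorems 1 and 2]{Sim92}, a semistable reflexive sheaf with $v_{1}=v_{2}=0$ is an iterated extension of flat bundles. Since $Y$ is simply connected and $H^{1}(\cO)=0$, we get $F'^{\vee\vee}\cong\cO^{\oplus r}$. By \eqref{G}, the inclusion $F\to G$ extends to $i_{*}\cO^{\oplus r}$, and is therefore zero. This contradiction proves the claim.
\end{proof}

\begin{thm}\label{fano}
The embedding $\iota\colon\St(X)\to\St(Y)$ is not surjective. There is no continuous map $\theta\colon\St(Y)\to\Stab(X)$ which preserves central charges and satisfies $\theta(\iota(\sigma))=\sigma$ for some $\sigma\in\St(X)$.
\end{thm}

\begin{proof}
Take $p$ and $E$ as in Proposition \ref{onX}. Let $S$ be the segment through $p$ of slope $\nu_{p}(E)$. By \eqref{RR}, the central charges
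\[
Z_{a}=-\frac{\chi}{H^{3}}+ag+\sqrt{-1}f
\]
are normalized. By Lemma \ref{onY}(3), the pair $(S,Z_{a})$ is admissible for $Y$ whenever $a>0$. This gives a path $(\sigma_{a})_{a>0}$ in $\St(Y)$.

Put $a_{0}=\chi(E)/(H^{3}g(E))>0$. Then $Z_{a_{0}}(E)=0$. So $(S,Z_{a_{0}})$ is not admissible for $X$, and $\sigma_{a_{0}}$ is not in the image of $\iota$.

Suppose that $\theta$ exists. The maps $\theta\circ\iota$ and the inclusion $\St(X)\subseteq\Stab(X)$ have the same central charges and agree at one point. They are therefore equal, because $\St(X)$ is connected. For $a\gg0$, the pair $(S,Z_{a})$ is admissible for $X$ by Proposition \ref{finite}. So $E[1]$ is $\theta(\sigma_{a})$-semistable of phase $1$ for $a\gg0$. By Lemma \ref{phaseone}, it remains so for all $a>0$. This contradicts $Z_{a_{0}}(E)=0$.
\end{proof}

\begin{rmk}
A holomorphic map on $\St(Y)$ which agrees with $\iota^{-1}$ on a nonempty open set preserves central charges, by the identity theorem. So the large volume identification of the stability conditions on $\PP^{3}$ and on local $\PP^{3}$ extends neither to a biholomorphism of the geometric loci, nor to a homeomorphism between them that preserves central charges.
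\end{rmk}

\end{document}
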